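\documentclass[reqno]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\blambda}{\boldsymbol{\lambda}}
\newcommand{\bF}{\boldsymbol{F}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bc}{\boldsymbol{c}}
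\newcommand{\dist}{\mathsf{d}}
\newcommand{\step}[2]{\medskip\noindent$\bullet$ {\sc Step #1}: #2.\\}

\numberwithin{equation}{section}

\title[The infinitesimal model with overlapping generations]{Ergodicity and condensation in the Fisher infinitesimal model with overlapping generations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We determine the long-time behavior of the time-continuous Fisher infinitesimal model with quadratic selection $\frac{\alpha}{2}|x|^2$ on $\R^d$, for every dimension, every $\alpha>0$ and every initial measure. There is exactly one equilibrium, and it attracts all renormalized solutions. This solves a problem left open by Calvez, Lepoutre and Poyato, who treated non-overlapping generations. Unlike theirs, the present model has a phase transition, at a unique value $\alpha_c$ which is finite precisely when $d\geq3$. Below $\alpha_c$ the population grows and its profile relaxes exponentially fast. Above $\alpha_c$ a fixed fraction of the profile condenses at the optimal trait, and every population with no initial atom there goes extinct. The proof writes solutions as mixtures of Gaussians and shows that certain Fisher informations and a relative entropy, built on the Laplace transform of the law of the variance, are dissipated.
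\end{abstract}

\maketitle

\section{Introduction}

In \textit{Fisher's infinitesimal model} \cite{F,BEV}, the trait of a newborn is Gaussian, centered at the average trait of its two parents, with a fixed variance. We consider a population that reproduces in this way continuously in time, while dying at a rate that depends on the trait $x\in\R^d$. Its trait distribution $f_t$ solves
\begin{equation}\label{E-main}
\partial_tf=\cB[f]-mf,\qquad m(x):=\frac{\alpha}{2}|x|^2,
\end{equation}
where $\alpha>0$ is the strength of selection and
\[
\cB[f](x):=\frac{1}{\|f\|}\int_{\R^{2d}}G_{0,1}\Big(x-\frac{x_1+x_2}{2}\Big)f(dx_1)\,f(dx_2).
\]
Here $\|\cdot\|$ is the total variation norm and $G_{\mu,v}$ is the Gaussian with mean $\mu$ and covariance $vI_d$, with $G_{\mu,0}:=\delta_\mu$. Other birth rates and variances reduce to \eqref{E-main} by scaling. Since $\cB$ is Lipschitz on the cone $\mathcal{M}_+(\R^d)$ of finite non-negative measures, each $f_0\in\mathcal{M}_+(\R^d)\setminus\{0\}$ generates a unique global solution in the sense of Duhamel's formula. Its mass, profile and growth rate are
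\[
N(t):=\|f_t\|,\qquad g_t:=\frac{f_t}{N(t)},\qquad \lambda(t):=\frac{\dot N(t)}{N(t)}=1-\int_{\R^d}m\,dg_t .
\]
Solutions of the form $e^{\lambda t}F$ correspond to the non-linear eigenproblem
\begin{equation}\label{E-eigen}
(\lambda+m)F=\cB[F],\qquad\lambda\in\R,\quad F\mbox{ a probability measure}.
\end{equation}

As $\cB$ is not monotone, the Krein--Rutman theory does not apply to \eqref{E-eigen}. In dimension one, {\sc Bourgeron}, {\sc Calvez}, {\sc Garnier} and {\sc Lepoutre} \cite{BCGL} obtained solutions by Schauder's theorem, and noted that they may carry a Dirac mass when $1/m$ is integrable. The available results on uniqueness and stability are perturbative. {\sc Raoul} \cite{R} treated weak selection acting on fecundity. The regime of small variance, which corresponds to $\alpha\ll1$, was studied in \cite{CGP,P,GHM}. In that regime, {\sc Hillairet} and {\sc Mirrahimi} \cite{HM} recently proved, for $d=1$, local stability and uniqueness among profiles with a prescribed Gaussian moment. The limit case of zero variance was analyzed by Fourier methods in \cite{FT}.

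More is known for non-overlapping generations, that is, for $F_n=e^{-m}\cB[F_{n-1}]$. {\sc Calvez}, {\sc Lepoutre} and {\sc Poyato} \cite{CLP} proved that all solutions converge, after normalization, to one Gaussian profile, for all $\alpha$ and $d$. Strongly convex selection was handled in \cite{CPS,KMP} under a condition on the tails of the data. The time-continuous counterpart is singled out in \cite[Sections 1 and 8]{CLP} as a major open problem. It consists of two questions.
\begin{enumerate}[label={\bf(Q\arabic*)}]
\item Is the solution of \eqref{E-eigen} unique, with no restriction on $\alpha$ or $d$?
\item Does it describe the long-time behavior of every solution of \eqref{E-main}?
\end{enumerate}
Both answers are positive, but the nature of the limit changes at a critical strength of selection.

\begin{theorem}\label{T-main}
Let $d\geq1$ and $\alpha>0$. There is a solution $(\blambda_\alpha,\bF_\alpha)$ of \eqref{E-eigen} such that, for every $f_0\in\mathcal{M}_+(\R^d)\setminus\{0\}$,
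\[
\lambda(t)\to\blambda_\alpha\quad\mbox{and}\quad g_t\to\bF_\alpha\qquad\mbox{as }t\to\infty .
\]
The second limit holds in the quadratic Wasserstein distance, and in total variation outside any neighborhood of the origin. Moreover, there is a threshold $\alpha_c=\alpha_c(d)$, with
\[
\alpha_c=\infty\quad(d\leq2),\qquad\frac{1}{d-2}<\alpha_c<\frac{2}{d-2}\quad(d\geq3),\qquad\lim_{d\to\infty}d\,\alpha_c=1,
\]
such that the following holds.
\begin{enumerate}[label=(\roman*)]
\item {\bf (Exponential growth)} If $\alpha<\alpha_c$, then $\blambda_\alpha>0$, $\bF_\alpha$ has a smooth density, and
\[
\|g_t-\bF_\alpha\|+|\lambda(t)-\blambda_\alpha|\leq Ce^{-\varepsilon t},\qquad t\geq1,
\]
with $\varepsilon=\varepsilon(\alpha,d)>0$ and $C=C(\alpha,d,f_0)$. In particular, $e^{-\blambda_\alpha t}f_t$ converges to a positive multiple of $\bF_\alpha$.
\item {\bf (Critical case)} If $\alpha=\alpha_c$, then $\blambda_\alpha=0$, $\bF_\alpha$ has the unbounded density $\cB[\bF_\alpha]/m$, and $\|g_t-\bF_\alpha\|\to0$.
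\item {\bf (Condensation)} If $\alpha>\alpha_c$, then $\blambda_\alpha=0$ and $\bF_\alpha=\bc_\alpha\delta_0+\cB[\bF_\alpha]/m$ with $\bc_\alpha\in(0,1)$. In addition, $N(t)\to f_0(\{0\})/\bc_\alpha$.
\end{enumerate}
\end{theorem}

Applying the theorem to $f_t=e^{\lambda t}F$ answers {\bf(Q1)}.

\begin{corollary}\label{C-main}
For all $d\geq1$ and $\alpha>0$, the pair $(\blambda_\alpha,\bF_\alpha)$ is the only solution of \eqref{E-eigen}. An eigenfunction in $L^1(\R^d)$ exists if and only if $\alpha\leq\alpha_c$.
\end{corollary}

\begin{remark}[About the mode of convergence]
Let $\alpha>\alpha_c$ and $f_0(\{0\})=0$. Then $g_t(\{0\})=0$ for all $t$, so $g_t$ cannot converge in total variation on the whole space. Also $N(t)\to0$, so $\lambda(t)$ is not integrable. Thus neither estimate in (i) extends to case (iii).
\end{remark}

Section \ref{S-strategy} outlines the proof. Section \ref{S-prelim} introduces mixtures of Gaussians and the equation for their variance. The dissipation estimates are proved in Section \ref{S-dissipation}, and Section \ref{S-variance} deduces the ergodicity of the variance equation. Section \ref{S-proof} completes the proof of Theorem \ref{T-main}, and Section \ref{S-conclusions} lists some open questions.

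\section{Motivation and strategy of the proof of Theorem \ref{T-main}}\label{S-strategy}

When generations overlap, an individual of age $a$ has been selected by the factor $e^{-am}$, and the population is a sum over all ages. This sum preserves neither the Gaussian form used in \cite{CLP} nor the log-concavity used in \cite{CPS,KMP}. Moreover, a newborn reaches age $a$ with probability of order $a^{-d/2}$, which is integrable when $d\geq3$. For large $\alpha$, newborns then fail to replace themselves, and very old individuals close to the optimum make up a macroscopic part of the population. The same mechanism causes condensation in Kingman's house-of-cards model \cite{K,CG}. In that model the law of the newborns is given, whereas here it depends on the population.

What does survive is the class of \textit{mixtures} of Gaussians. The centers of the components tend to the origin (Lemma \ref{L-centers}), and we are left with a closed equation for the law of their variance $v\in[0,2]$. We regard the Laplace transform $\phi$ of this law as a survival function, and study its hazard rate $z=-\phi'/\phi$. Reproduction acts on $z$ by the affine map $z\mapsto1+\frac12z(\cdot/4)$, and selection acts on the Laplace transform as a heat flow. Fisher information is adapted to both operations. It is dissipated by the heat flow, and by an identity of {\sc Efron} and {\sc Johnstone} \cite{EJ} it is a local expression in the hazard rate. Throughout the paper we set
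\[
\kappa:=\frac{\alpha d}{2},\qquad\kappa_0:=\kappa-\alpha=\frac{\alpha(d-2)}{2},\qquad W(s):=1-e^{-4s}.
\]
One weighted Fisher information controls the linearized flow along every solution when $\kappa_0\leq\frac13$, and a second one does so when $\kappa_0>\frac13$. This gives exponential relaxation whenever the population grows. When it does not grow, we only obtain convergence on average in time, and we conclude with a Lyapunov functional of relative entropy type. Related entropies are classical for selection--mutation equations and for linear growth models \cite{H,MMP}.

\section{Preliminaries}\label{S-prelim}

Until the end of Section \ref{S-variance}, the positive constants $c,C$ depend only on $\alpha$ and $d$.

\subsection{Mixtures of Gaussians}
Completing the square gives, for $a,v\geq0$,
\[
e^{-am}G_{\mu,v}=\gamma_a(\mu,v)\,G_{\frac{\mu}{1+\alpha av},\frac{v}{1+\alpha av}},\qquad
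\gamma_a(\mu,v):=(1+\alpha av)^{-\frac d2}\exp\Big(-\frac{\alpha a|\mu|^2}{2(1+\alpha av)}\Big).
\]
For a measure $\Pi$ on $\R^d\times[0,2]$, let $\cG[\Pi]:=\int G_{\mu,v}\,d\Pi$. Let $\cS_a\Pi$ be the image of $\gamma_a\Pi$ under $(\mu,v)\mapsto(\mu,v)/(1+\alpha av)$, and let $\cQ[\Pi]$ be the image of $\Pi\otimes\Pi/\|\Pi\|$ under the mating map
\[
(\mu_1,v_1,\mu_2,v_2)\mapsto\Big(\frac{\mu_1+\mu_2}{2},\,1+\frac{v_1+v_2}{4}\Big).
\]
Then $e^{-am}\cG[\Pi]=\cG[\cS_a\Pi]$ and $\cB[\cG[\Pi]]=\cG[\cQ[\Pi]]$. In total variation, $\cS_a$ is a contraction semigroup and $\cQ$ is $3$-Lipschitz on non-negative measures. Hence
\begin{equation}\label{E-lifted}
\Pi_t=\cS_t\Pi_0+\int_0^t\cS_{t-\tau}\cQ[\Pi_\tau]\,d\tau
\end{equation}
has a unique weakly continuous solution, and $\cG[\Pi_t]$ solves \eqref{E-main}. Every solution of \eqref{E-main} arises in this way, from $\Pi_0=f_0\otimes\delta_0$.

The set $\{\mu=0\}$ is invariant. We identify it with $[0,2]$, write $P_t$ for the solutions it carries, and call the restriction of \eqref{E-lifted} the \textit{variance equation}. For $\varphi\in C^1([0,2])$ it reads
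\begin{equation}\label{E-variance}
\frac{d}{dt}\int\varphi\,dP_t=-\int(\alpha v^2\varphi'+\kappa v\varphi)\,dP_t+\int\varphi\,d\cQ[P_t].
\end{equation}
We write $N(t)=\|P_t\|$, $p_t=P_t/N(t)$ and $b_t=\cQ[p_t]$. Note that $b_t$ is carried by $[1,2]$. The formula $\cT_tp_0:=p_t$ defines a semiflow on the set $\cP$ of probability measures on $[0,2]$, which is compact for the weak topology. By compactness and uniqueness, $\cT_tp$ is jointly continuous in $(t,p,\alpha)$.

\begin{lemma}[Control of the mass]\label{L-mass}
Let $P_t$ solve the variance equation, and let $\nu\in(0,2)$ be the positive root of $\alpha\nu^2+\nu/2=1$.
\begin{enumerate}[label=(\roman*)]
\item $P_t(\{0\})$ is constant, and $N(t+a)\geq(1+2\alpha a)^{-d/2}N(t)$ for $a\geq0$.
\item $\dot N/N=1-\kappa\int v\,dp_t$, and $N(t)\geq ce^{(1-\kappa\nu)t}N(0)$.
\item If $\kappa_0<\frac12$, then $N(t)\geq ce^{\varepsilon t}N(0)$ for some $\varepsilon=\varepsilon(\alpha,d)>0$.
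\item If the solution is entire, that is, defined for all $t\in\R$, then
\begin{equation}\label{E-entire}
P_t=P_0(\{0\})\,\delta_0+\int_0^\infty N(t-a)\,\cS_ab_{t-a}\,da .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) is immediate from \eqref{E-lifted}. By \eqref{E-variance}, the mean $\bar v$ of $p_t$ satisfies $\dot N/N=1-\kappa\bar v$ and
\[
\dot{\bar v}=1-\frac{\bar v}{2}-\alpha\int v^2dp_t-\kappa\,{\rm Var}(p_t)\leq1-\frac{\bar v}{2}-\alpha\bar v^2 .
\]
Hence $\bar v(t)\leq\nu+2e^{-t/2}$, which gives (ii). If $\kappa_0<\frac12$, then $\int_0^\infty(1+2\alpha a)^{-d/2}da>1$, so $\int_0^Ae^{-\varepsilon a}(1+2\alpha a)^{-d/2}da>1$ for some $A,\varepsilon>0$. Choose $c$ such that $N(t)>ce^{\varepsilon t}N(0)$ on $[0,A]$. Since $N(t)\geq\int_0^AN(t-a)(1+2\alpha a)^{-d/2}da$ for $t\geq A$, there is no first time of equality, and (iii) follows. For (iv), write \eqref{E-lifted} from an initial time $\tau\to-\infty$. The measure $\cS_{t-\tau}P_\tau$ is dominated by $P_t$, has the same atom at $0$, and is carried by $[0,1/(\alpha(t-\tau))]$. It therefore converges to that atom.
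\end{proof}

\begin{lemma}[Stationary states]\label{L-stationary}
The semiflow $\cT_t$ has a stationary point $\bp$. Set $\blambda:=1-\kappa\int v\,d\bp$, $\bc:=\bp(\{0\})$ and $\bb:=\cQ[\bp]$. Then $\blambda\geq0$, $\blambda\bc=0$, and
\begin{equation}\label{E-stationary}
\bp=\bc\,\delta_0+\int_0^\infty e^{-\blambda a}\cS_a\bb\,da .
\end{equation}
If $\blambda=0$, then $d\geq3$ and $\kappa_0>\frac12$. If $\bc=0$, then $\kappa_0<1$.
\end{lemma}

\begin{proof}
By the Schauder--Tychonoff theorem, the fixed points of $\cT_{2^{-n}}$ form a decreasing sequence of non-empty compact sets. Any point $\bp$ of the intersection is stationary. The first claims follow from Lemma \ref{L-mass}(i),(iv) applied to $P_t=e^{\blambda t}\bp$. For any probability measure $b$ on $[1,2]$,
\begin{equation}\label{E-lifetime}
\Lambda(b):=\int_0^\infty\|\cS_ab\|\,da=\frac{1}{\kappa_0}\int\frac{b(dv)}{v}\quad(d\geq3),\qquad\Lambda(b)=\infty\quad(d\leq2).
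\end{equation}
By \eqref{E-stationary}, $\bp$ is not a Dirac mass, so $\frac12<\int v^{-1}d\bb<1$. Also, $\blambda=0$ implies $\Lambda(\bb)=1-\bc\leq1$, and $\bc=0$ implies $\Lambda(\bb)\geq1$. This proves the last two claims.
\end{proof}

\subsection{Laplace transforms and hazard rates}
For a non-zero measure $P\geq0$ on $[0,2]$ and $s\geq0$, set
\[
\Phi_j(s):=\int v^je^{-sv}P(dv),\qquad\phi:=\frac{\Phi_0}{\|P\|},\qquad z:=\frac{\Phi_1}{\Phi_0},\qquad\tilde z:=\frac{\Phi_2}{\Phi_1},\qquad\zeta:=\frac z2 .
\]
The ratio $\tilde z$ is only used when $P$ is not concentrated at $0$. From now on, primes denote derivatives in $s$, and integrals written without a measure are over $s\in(0,\infty)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{E-hazard}
0\leq z\leq\tilde z\leq2,\qquad z'=-z(\tilde z-z)\in[-1,0],\qquad e^{-2s}\leq\phi(s)\leq e^{-sz(s)} .
\end{equation}
A superscript $b$ (for births) marks the same quantities computed for $\cQ[P]$. We have
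\begin{equation}\label{E-births}
\Phi_0^b(4s)=e^{-4s}\phi(s)\Phi_0(s),\qquad z^b(4s)=1+\zeta(s),\qquad\Phi_0^b\leq\Phi_0 .
\end{equation}
The last bound holds because $z^b(s)\geq1+z(s)/2\geq z(s)$. Along the variance equation, \eqref{E-variance} gives
\begin{equation}\label{E-heat}
\partial_t\Phi_j=\cL_j\Phi_j+\Phi_j^b,\qquad\cL_j:=\alpha s\,\partial_s^2+(\kappa+j\alpha)\,\partial_s,\qquad\partial_s\cL_j=\cL_{j+1}\partial_s .
\end{equation}

For $p,\hat p\in\cP$ with hazard rates $z,\hat z$, we define
\[
\dist(p,\hat p)^2:=\int We^{-6s}(z-\hat z)^2 .
\]
This distance is continuous on the compact space $\cP\times\cP$, so it metrizes $\cP$. By \eqref{E-hazard}, $z-\hat z$ is $1$-Lipschitz. If its modulus equals $\delta\leq2$ at $s$, then it is at least $\delta/2$ on $[s+\delta/4,s+\delta/2]$, where $W\geq\delta/3$. Therefore
\begin{equation}\label{E-pointwise}
|z(s)-\hat z(s)|+|\phi(s)-\hat\phi(s)|\leq Ce^{3s/2}\,\dist(p,\hat p)^{1/2}.
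\end{equation}

\section{Dissipation of information}\label{S-dissipation}

\subsection{A hierarchy of identities}
Let $P_t$ be a solution of the variance equation that is not concentrated at $0$. We compare it with a second curve of measures $U_t$, using a convex function $\Theta$, in two situations.
\begin{itemize}
\item {\bf Linearized case.} $U_t$ solves the variance equation linearized around $P_t$. Its birth term $U_t^b$ is the derivative of $\cQ$ at $P_t$ in the direction $U_t$, and $\Theta(h)=h^2$.
\item {\bf Non-linear case.} $U_t$ is another solution, not concentrated at $0$. Its birth term is $U_t^b=\cQ[U_t]$, and $\Theta(h)=-\log h$.
\end{itemize}
Write $D(h|k):=\Theta(h)-\Theta(k)-\Theta'(k)(h-k)\geq0$, and define
\[
h_j:=\frac{1}{\Phi_j}\int v^je^{-sv}U(dv),\qquad q_j:=\Phi_j\,\Theta(h_j),\qquad e_j:=\Phi_j\,D(h_j|h_{j-1}).
\]
Define $h_j^b,q_j^b,e_j^b$ in the same way from the pair $(\cQ[P],U^b)$, and set
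\[
r_j:=\alpha s\,\Phi_j\,\Theta''(h_j)(h_j')^2+\Phi_j^b\,D(h_j^b|h_j)\geq0 .
\]

\begin{lemma}\label{L-identities}
We have $\partial_tq_j=\cL_jq_j+q_j^b-r_j$ for $j\geq0$. For $j\geq1$,
\begin{equation}\label{E-identity}
e_j=q_j+q_{j-1}',\qquad\partial_te_j=\cL_je_j+e_j^b-r_j-r_{j-1}' .
\end{equation}
Moreover $r_0(0)=0$.
\end{lemma}

\begin{proof}
The function $\Phi_jh_j$ solves \eqref{E-heat} with source $\Phi_j^bh_j^b$. By the chain rule,
\[
(\partial_t-\cL_j)q_j=-\alpha s\,\Phi_j\Theta''(h_j)(h_j')^2+\Phi_j^b\big[\Theta(h_j)+\Theta'(h_j)(h_j^b-h_j)\big]=q_j^b-r_j .
\]
Since $\Phi_{j-1}'=-\Phi_j$ and $\Phi_{j-1}h_{j-1}'=-\Phi_j(h_j-h_{j-1})$, we get $e_j=q_j+q_{j-1}'$, and likewise for births. The equation for $e_j$ follows from $\partial_s\cL_{j-1}=\cL_j\partial_s$. Finally $h_0^b(0)=h_0(0)$, because $\cQ$ preserves the mass.
\end{proof}

We will integrate \eqref{E-identity} against the weights $1$, $s$ and $W$. Since $\cL_1e=(\alpha se'+\kappa e)'$ and $s\cL_2e=\alpha(s^2e')'+\kappa se'$, we have, up to terms at infinity,
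\begin{equation}\label{E-weights}
\int\cL_1e=-\kappa e(0),\qquad\int s\cL_2e=-\kappa\int e,\qquad\int W\cL_1e=-4\int(\kappa_0+4\alpha s)e^{-4s}e .
\end{equation}

\subsection{The linearized equation}
In the linearized case, set $w:=h_1-h_0$ and $\tilde w:=h_2-h_1$. Then
\begin{equation}\label{E-linear-relations}
e_1=\Phi_1w^2,\quad e_2=\Phi_2\tilde w^2,\quad h_0'=-zw,\quad h_1'=-\tilde z\tilde w,\quad h_0^b(4s)=2h_0(s)-h_0(0).
\end{equation}
Let $\chi(U|P):=\int(dU/dP)^2dP$. We always assume that $\chi_0:=\chi(U_0|P_0)<\infty$.

If $\mathfrak h=dU/dP$, then $U^b$ is the image of $\big(\mathfrak h(v_1)+\mathfrak h(v_2)-\int\mathfrak h\,dp\big)P\otimes P/\|P\|$ under the mating map. Hence $\chi(U^b|\cQ[P])\leq2\chi(U|P)$. The functional $\chi$ is jointly convex, $1$-homogeneous, lower semicontinuous and non-increasing under $\cS_a$. So all the Picard iterates of the linearized equation, and thus $U_t$, satisfy $\chi_t:=\chi(U_t|P_t)\leq e^{2t}\chi_0$. By the Cauchy--Schwarz inequality, $q_0$, $sq_1$, $\int q_1$ and $\int sq_2$ are bounded by $\chi_t$. Then \eqref{E-identity} gives
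\begin{equation}\label{E-integrability}
\int e_1\leq2\chi_t,\qquad\int se_2\leq2\chi_t .
\end{equation}

The differential inequalities below are meant in time-integrated form. To justify them, multiply the weights by $\eta(s/S)$, where $\eta$ is a smooth non-increasing cutoff, and let $S\to\infty$. The errors in \eqref{E-weights} are $O(1/S)$ by \eqref{E-integrability}, and the additional terms containing $\eta'r_j$ are non-positive.

\begin{lemma}[Information carried by the newborns]\label{L-production}
In the linearized case,
\[
4e_1^b(4s)=\frac{2\zeta}{1+\zeta}\,e^{-4s}\phi\,e_1,\qquad16\,e_2^b(4s)\leq e^{-4s}\phi\,(6e_1+e_2),
\]
where the right-hand sides are evaluated at $s$.
\end{lemma}

\begin{proof}
Let $\beta:=\zeta/(1+\zeta)$. By \eqref{E-births} and \eqref{E-linear-relations}, $(h_1^b-h_0^b)(4s)=-(h_0^b)'(4s)/z^b(4s)=\beta w$. This gives the first formula. Next, use $w'=zw-\tilde z\tilde w$, $\beta'=-\beta(\tilde z-z)/(1+\zeta)$ and $2z=\beta(4+2z)$ to get
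\[
4(h_1^b)'(4s)=-2zw+(\beta w)'=-\beta\Big[\Big(4+z+\frac{\tilde z-z}{1+\zeta}\Big)w+\tilde z\tilde w\Big].
\]
The coefficient of $w$ inside the bracket is at most $4+\tilde z\leq6$. So the square of the bracket is at most $48w^2+4\tilde z^2\tilde w^2\leq48w^2+8\tilde z\tilde w^2$. We conclude by noting that $e_2^b=\Phi_1^b((h_1^b)')^2/\tilde z^b\leq\Phi_0^b((h_1^b)')^2$ and $\beta^2\Phi_0\leq\Phi_1/8$.
\end{proof}

\subsection{Weak selection}
Set $\sigma(\kappa):=\max\{1-2\kappa,\frac{1-\kappa}{2},0\}$. We need the following elementary fact.

\begin{lemma}[A Riccati inequality]\label{L-Riccati}
Let $\kappa>0$ and $\sigma=\sigma(\kappa)$. Then $\omega(s):=\kappa+\sigma s-se^{-4s}$ is positive, and there is a smooth $V\geq0$ with $V(0)\leq\kappa$ and $V,V'$ bounded, such that
\begin{equation}\label{E-Riccati}
V'+\frac{4V^2}{\omega}+(1+3s)e^{-4s}\leq\sigma,\qquad s\geq0 .
\end{equation}
\end{lemma}

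\begin{proof}
The conditions are convex in $(\kappa,\sigma,V)$, and they are preserved when $\kappa$ increases. So it suffices to treat the three corners of the graph of $\sigma$. For $(\kappa,\sigma)=(0,1)$, we have $\omega\geq0$ and we take $V=0$. For the other two, write $X=e^{-2s}$ and $Y=X^2$, and note that $1-X\geq2sX$ and $1-Y\geq4sX$.

For $(\kappa,\sigma)=(\frac13,\frac13)$, take $V=\frac13X^3$. We have $3\omega=1+s-3sX^2\geq X$ and $3sX^2\leq\frac34(X-X^3)$. So it is enough to check that $-2X^3+\frac43X^5+X^2+\frac34(X-X^3)\leq\frac13$. This is equivalent to
\[
(1-X)\big[4(2X-1)^2(X+1)^2+X(3-5X)\big]\geq0 .
\]
It is clear for $X\leq\frac35$. For $X\geq\frac35$, the first term in the bracket is at least $2(2X-1)\geq5X-3$.

For $(\kappa,\sigma)=(1,0)$, take $V=(\frac12+s)Y+\frac12Y^2$, so that $V'=-(1+4s)Y-4Y^2$. Then \eqref{E-Riccati} reads $(1+2s+Y)^2\leq(4+s/Y)(1-sY)$, that is,
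\[
4s+8sY+5s^2\leq(1-Y)(3+Y)+s/Y .
\]
Since $1-Y\geq4sX$ and $8X^2\leq4X+4X^3$, it suffices that $4+5s\leq8X+X^{-2}$. This follows from $8X+\frac14X^{-2}\geq3\cdot4^{1/3}>4$ and $\frac34e^{4s}\geq3es\geq5s$.
\end{proof}

\begin{proposition}\label{P-weak}
In the linearized case, $\cI:=\int e_1+\frac12\int se_2$ satisfies $\cI(t)\leq e^{\sigma(\kappa)t}\,\cI(0)$.
\end{proposition}

\begin{proof}
In the derivative of $\cI$, the terms containing the $r_j$ add up to $r_0(0)-\frac12\int r_1-\frac12\int sr_2\leq0$. So \eqref{E-identity}, \eqref{E-weights} and Lemma \ref{L-production} give
\begin{equation}\label{E-I}
\dot\cI-\sigma\cI\leq-\kappa e_1(0)+\int\big[(1+3s)e^{-4s}\phi-\sigma\big]e_1-\frac12\int\omega e_2 .
\end{equation}
By \eqref{E-hazard} and \eqref{E-linear-relations},
\[
(\phi e_1)'=\phi\big[(z-\tilde z)e_1-2\Phi_2w\tilde w\big]\leq2\phi\sqrt{2e_1e_2}.
\]
Since $e_1$ tends to $0$ along some sequence $s\to\infty$, Young's inequality yields
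\[
-\kappa e_1(0)\leq-V(0)e_1(0)\leq\int\Big(V'\phi+\frac{4V^2\phi^2}{\omega}\Big)e_1+\frac12\int\omega e_2 .
\]
Insert this in \eqref{E-I}, and use $\phi\leq1$ and \eqref{E-Riccati}. We obtain $\dot\cI\leq\sigma\cI$.
\end{proof}

\subsection{Strong selection}

\begin{proposition}\label{P-strong}
In the linearized case, $\cK:=\int We_1$ satisfies $\dot\cK\leq-4\big(\kappa_0-\frac13\big)\int e^{-4s}e_1$.
\end{proposition}

\begin{proof}
The first term of $r_0$ equals $2\alpha sz\,e_1\leq4\alpha s\,e_1$. So \eqref{E-identity} and \eqref{E-weights} give
\begin{equation}\label{E-K}
\dot\cK\leq-4\kappa_0\int e^{-4s}e_1+\int e_1^b+4\int e^{-4s}\,\Phi_0^b\,D(h_0^b|h_0).
\end{equation}
By \eqref{E-linear-relations}, $(h_0^b-h_0)(s)=\int_{s/4}^szw-\int_0^{s/4}zw$. Using $\Phi_0^b\leq\Phi_0$ and the Cauchy--Schwarz inequality,
\[
\Phi_0^b\,(h_0^b-h_0)^2\leq\Phi_0(s)\int_0^s\frac{z}{\Phi_0}\int_0^se_1=(1-\phi(s))\int_0^se_1\leq(1-e^{-2s})\int_0^se_1 .
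\]
Hence, with $X=e^{-2s}$, the last term of \eqref{E-K} is at most $\int(1-\frac23X)e^{-4s}e_1$. By Lemma \ref{L-production} and the bound $\phi\leq X^\zeta$, it remains to prove that
\[
\frac{2\zeta}{1+\zeta}X^\zeta\leq\frac13+\frac23X,\qquad\zeta,X\in[0,1].
\]
We have $X^\zeta=2^{-\zeta}(2X)^\zeta\leq(1-\frac\zeta2)(1-\zeta+2\zeta X)$. This bound is affine in $X$, so only the endpoints need checking. At $X=1$ the claim is $\zeta(2-\zeta)\leq1$. At $X=0$ it follows from
\[
1+\zeta-3\zeta(1-\zeta)(2-\zeta)=\tfrac29+(\zeta-\tfrac13)^2(7-3\zeta)>0 .\qedhere
\]
\end{proof}

\subsection{A Lyapunov functional}
We turn to the non-linear case, with $P_t=\bp$ a stationary state such that $\blambda=0$. Define
\[
\cH[U]:=\int(Wq_1-W'q_0)=\int\big(W'\Phi_0\log h_0-W\Phi_1\log h_1\big).
\]
This is the analogue of $\cK$ without a boundary term at $s=\infty$, which would be infinite if $\bp$ had an atom and $U$ had none. Since $\Phi_0(\infty)=\bc$, an integration by parts gives
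\begin{equation}\label{E-homogeneity}
\cH[Np]=\cH[p]+\bc\log N,\qquad N>0 .
\end{equation}

\begin{proposition}\label{P-entropy}
Assume that $\blambda=0$, so that $\kappa_0>\frac12$. Let $U_t$ be a solution such that $|q_1|$ is bounded by an integrable function of $s$, locally uniformly in time. Then
\[
\frac{d}{dt}\cH[U_t]\leq-\Big(\kappa_0-\frac12\Big)\,\dist\Big(\frac{U_t}{\|U_t\|},\bp\Big)^2 .
\]
\end{proposition}

\begin{proof}
Let $y$ be the hazard rate of $U_t$, and set $\ell(z,y):=y-z-z\log\frac yz=\int_z^y\frac{\xi-z}{\xi}\,d\xi$. Then $(\log h_0)'=z-y$ and
\begin{equation}\label{E-ell}
e_1=\phi\,\ell(z,y)\geq\tfrac14\phi\,(y-z)^2 .
\end{equation}

\step{1}{The newborns}
Since $\xi\leq1+\xi/2$ on $[0,2]$,
\[
\ell\Big(1+\frac z2,1+\frac y2\Big)=\frac14\int_z^y\frac{\xi-z}{1+\xi/2}\,d\xi\leq\frac14\,\ell(z,y).
\]
By \eqref{E-births}, this gives $\int e_1^b\leq\int e^{-4s}e_1$.

\step{2}{The term $\Phi_0^bD(h_0^b|h_0)$}
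Let $\Delta:=\log(h_0^b/h_0)=\int_{s/4}^s(y-z)-\int_0^{s/4}(y-z)$. Then $|\Delta|\leq H:=\int_0^s|y-z|$. The last bound in \eqref{E-births}, applied to $\bp$ and to $U_t$, gives $\Phi_0^b\leq\phi\min\{1,e^{-\Delta}\}$. Set $\psi(u):=e^{-u}-1+u$, and note that $1-(1+u)e^{-u}\leq\psi(u)$ for $u\geq0$. For both signs of $\Delta$ we find
\[
\Phi_0^b\,D(h_0^b|h_0)=\Phi_0^b\,(e^\Delta-1-\Delta)\leq\phi\,\psi(H).
\]
Let $u:=|y-z|/z$. The inequality $\log\xi\leq\xi-1$ at $\xi=(1+u)e^{-H}$ shows that
\[
(1-e^{-H})u-\psi(H)\leq u-\log(1+u)\leq\ell(z,y)/z .
\]
Multiplying by $\phi z$ gives $(\phi\,\psi(H))'\leq e_1$. Hence $\Phi_0^bD(h_0^b|h_0)\leq\int_0^se_1$, and the last term of \eqref{E-K} is at most $\int e^{-4s}e_1$.

\step{3}{Conclusion}
Integrate the equation for $q_1$ against $W$, removing the cutoff thanks to the assumption on $q_1$. Subtract the equation for $q_0$ integrated against $W'$, all of whose terms grow at most polynomially in $s$. Now use $q_1+q_0'=e_1$ and $q_1^b+(q_0^b)'=e_1^b$, where $q_0^b$ and $q_1^b$ decay exponentially. By \eqref{E-ell}, the first term of $r_0$ is $\alpha s\phi(y-z)^2\leq4\alpha s\,e_1$. So $\frac{d}{dt}\cH$ is bounded by the right-hand side of \eqref{E-K}, and thus by $-(4\kappa_0-2)\int e^{-4s}e_1$. The claim follows from \eqref{E-ell} and $\phi\geq e^{-2s}$.
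\end{proof}

\section{Ergodicity of the variance equation}\label{S-variance}

\begin{theorem}\label{T-variance}
For all $d\geq1$ and $\alpha>0$, the stationary state $\bp$ is unique, and $\sup_{p\in\cP}\dist(\cT_tp,\bp)\to0$ as $t\to\infty$. The convergence is exponential if $\blambda>0$.
\end{theorem}

\begin{proof}
Fix one stationary state $\bp$. Its uniqueness will follow from the convergence.

\step{1}{Interpolation between two solutions}
Given $p\neq\hat p$ in $\cP$ and $\theta\in(0,1)$, let $P_t^\theta$ be the solution issued from $(1-\theta)p+\theta\hat p$, and let $N^\theta$ be its mass. The map $\cQ$ is smooth in total variation away from zero mass. So $U_t=\partial_\theta P_t^\theta$ exists and solves the linearized equation, with $\chi_0\leq1/(\theta(1-\theta))$. By \eqref{E-integrability}, $\cI(0)$ and $\cK(0)$ are at most $3/(\theta(1-\theta))$. Since $(\partial_\theta z)^2=z^2w^2\leq2e^{2s}e_1/N^\theta$, we have
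\begin{equation}\label{E-path}
\dist(\cT_tp,\cT_t\hat p)\leq\int_0^1\Big(\frac{2}{N^\theta(t)}\int We^{-4s}e_1\Big)^{1/2}d\theta .
\end{equation}

\step{2}{The case $\kappa_0\leq\frac13$}
By \eqref{E-path} and Proposition \ref{P-weak}, exponential convergence holds as soon as all masses grow at a common rate strictly larger than $\sigma(\kappa)$. If $\kappa\geq1$, this is Lemma \ref{L-mass}(iii). If $\kappa\leq\frac13$, it follows from Lemma \ref{L-mass}(ii), because $\nu<2$. If $\frac13<\kappa<1$, let $\nu_1:=(1+\kappa)/(2\kappa)$. Since $\alpha\geq\kappa-\frac13$ and $\nu_1^2\geq1/\kappa$,
\[
\alpha\nu_1^2+\frac{\nu_1}{2}-1\geq\Big(\kappa-\frac13\Big)\Big(\nu_1^2-\frac{3}{4\kappa}\Big)>0 .
\]
Thus $\nu<\nu_1$, that is, $1-\kappa\nu>\frac{1-\kappa}{2}=\sigma(\kappa)$, and Lemma \ref{L-mass}(ii) applies again.

\step{3}{Convergence on average for $\kappa_0>\frac13$}
Take $\hat p=\delta_0$. By Lemma \ref{L-mass}(i), $N^\theta(t)\geq\max\{\theta,(1+2\alpha T)^{-d/2}\}$ for $t\leq T$. Minkowski's inequality, \eqref{E-path} and Proposition \ref{P-strong} give
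\[
\Big(\int_0^T\dist(\cT_tp,\cT_t\delta_0)^2dt\Big)^{1/2}\leq C\int_0^1\frac{d\theta}{\sqrt{\theta(1-\theta)\max\{\theta,(1+2\alpha T)^{-d/2}\}}}\leq C\log(2+T).
\]
This holds in particular for $p=\bp$. Hence, for all $p\in\cP$,
\begin{equation}\label{E-average}
\int_0^T\dist(\cT_tp,\bp)^2\,dt\leq C\log^2(2+T).
\end{equation}
Recall that $\dot N/N=1-\kappa z(0)$. By \eqref{E-pointwise}, \eqref{E-average} and H\"older's inequality, every solution satisfies
\begin{equation}\label{E-growth}
\Big|\log\frac{N(t+a)}{N(t)}-\blambda a\Big|\leq C(1+a)^{4/5},\qquad a\geq0 .
\end{equation}
If $\blambda>0$, it follows that $N^\theta(t)\geq ce^{\blambda t/2}$. Since $\cK$ is non-increasing, \eqref{E-path} gives exponential convergence. In the remaining steps $\blambda=0$, so that $d\geq3$ and $\kappa_0>\frac12$.

\step{4}{The entropy on the attractor}
Let $\cA:=\bigcap_{t\geq0}\cT_t\cP$. This is a decreasing intersection of compact sets, so it suffices to prove that $\cA=\{\bp\}$. Since $\cT_t\cA=\cA$, each point of $\cA$ lies on an entire solution $U_t=N(t)p_t$ with $p_t\in\cA$ for all $t$.

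For any probability measure $b$ on $[1,2]$,
\[
c(1+a)^{-1-\frac d2}e^{-\frac{Cs}{1+a}}\leq\int ve^{-sv}\,d(\cS_ab)\leq C(1+a)^{-1-\frac d2}e^{-\frac{cs}{1+a}}.
\]
Use the upper bound in \eqref{E-stationary}. Use the lower bound and \eqref{E-growth} in \eqref{E-entire}, keeping only the ages $a\in[s^{5/9},s^{5/9}+1]$. We get, for all $p\in\cA$,
\[
\int ve^{-sv}d\bp\leq C(1+s)^{-d/2},\qquad\exp\big(-C(1+s)^{4/9}\big)\leq\int ve^{-sv}dp\leq2 .
\]
Therefore the pair $(\bp,p)$ satisfies $|q_1|\leq C(1+s)^{\frac49-\frac32}$, which is integrable, and $|q_0|\leq2s$. By dominated convergence, $\cH$ is continuous and bounded on $\cA$. Proposition \ref{P-entropy} applies, and by \eqref{E-homogeneity},
\begin{equation}\label{E-H}
\frac{d}{dt}\big(\cH[p_t]+\bc\log N(t)\big)\leq-\Big(\kappa_0-\frac12\Big)\dist(p_t,\bp)^2,\qquad t\in\R .
\end{equation}

\step{5}{If $\bc>0$, then $\log N$ is bounded on $\R$}
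By \eqref{E-H}, $N(t)\leq CN(\tau)$ for $\tau\leq t$. We prove the reverse inequality, and by translation we may take $t=0$. Let $\bar N(T):=\sup_{[-T,0]}N$ and $J:=\int_{-2T}^0N(t)\,dt$. The inequality just obtained gives $J\geq cT\bar N(T)$. For $t\in[-2T,0]$,
\[
N(t)=\|\cS_{t+4T}U_{-4T}\|+\int_{-4T}^tN(\tau)\,\|\cS_{t-\tau}b_\tau\|\,d\tau .
\]
The first term is at most $2^{d/2}\|\cS_{4T}U_{-4T}\|\leq2^{d/2}N(0)$. We integrate over $t\in[-2T,0]$. The times $\tau\leq-2T$ contribute at most
\[
\bar N(4T)\int_0^{2T}\int_a^\infty(1+\alpha u)^{-d/2}\,du\,da=o(T)\,\bar N(4T).
\]
The function $\Lambda$ in \eqref{E-lifetime} is continuous, and $\Lambda(\bb)=1-\bc$. By \eqref{E-average}, the times $\tau\geq-2T$ contribute at most
\[
\int_{-2T}^0N(\tau)\Lambda(b_\tau)\,d\tau\leq(1-\bc)J+o(T)\,\bar N(4T).
\]
The terms $o(T)$ do not depend on the solution. Altogether, for $T$ large enough,
\[
\bar N(T)\leq CN(0)+4^{-d}\,\bar N(4T).
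\]
By Lemma \ref{L-mass}(i), $\bar N(4^nT)=O(4^{nd/2})$ as $n\to\infty$. Iterating the last inequality then gives $\bar N(T)\leq2CN(0)$, as required.

\step{6}{Conclusion}
Whether $\bc=0$ or $\bc>0$, the function differentiated in \eqref{E-H} is bounded. Hence $\int_\R\dist(p_t,\bp)^2dt<\infty$. Since $t\mapsto p_t$ is uniformly continuous, $p_t\to\bp$ as $t\to\pm\infty$. In particular $\dot N/N\to0$. If $\bc>0$, then \eqref{E-entire}, Step 5 and dominated convergence give
\[
\frac{U_0(\{0\})}{N(t)}=1-\int_0^\infty\frac{N(t-a)}{N(t)}\|\cS_ab_{t-a}\|\,da\longrightarrow1-\Lambda(\bb)=\bc\qquad\mbox{as }t\to\pm\infty,
\]
so $N$ has the same positive limit at both ends. In both cases, $\cH[p_t]+\bc\log N(t)$ has the same limit at $-\infty$ and at $+\infty$. By \eqref{E-H}, $p_t=\bp$ for all $t$.
\end{proof}

\section{Condensation threshold and global convergence}\label{S-proof}

We now write $\bp_\alpha,\blambda_\alpha,\bc_\alpha$ for the unique stationary objects, and set $\bF_\alpha:=\cG[\bp_\alpha]$. The pair $(\blambda_\alpha,\bF_\alpha)$ solves \eqref{E-eigen}, and $\bF_\alpha=\bc_\alpha\delta_0+\cB[\bF_\alpha]/(\blambda_\alpha+m)$.

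\subsection{The threshold}
For $d\leq2$, Lemma \ref{L-stationary} gives $\blambda_\alpha>0$ for all $\alpha$.

\begin{proposition}\label{P-threshold}
Let $d\geq3$. There is $\alpha_c\in(\frac{1}{d-2},\frac{2}{d-2})$ such that $\blambda_\alpha>0$ exactly when $\alpha<\alpha_c$, and $\bc_\alpha>0$ exactly when $\alpha>\alpha_c$. Moreover, $d\,\alpha_c\to1$ as $d\to\infty$.
\end{proposition}

\begin{proof}
By uniqueness and compactness, $\bp_\alpha$ is continuous in $\alpha$. So is $\blambda_\alpha$, and so is $\bc_\alpha$, by taking masses in \eqref{E-stationary}. The sets $\{\blambda_\alpha>0\}$ and $\{\bc_\alpha>0\}$ are thus open and disjoint. By Lemma \ref{L-stationary}, they contain $\{\kappa_0\leq\frac12\}$ and $\{\kappa_0\geq1\}$ respectively. The first claim follows if at most one $\alpha$ satisfies $\blambda_\alpha=\bc_\alpha=0$.

For such an $\alpha$, \eqref{E-lifetime} shows that $\rho(dv):=\bb(dv)/(\kappa_0v)$ is a probability measure. The change of variables $B=1/(1+\alpha av)$ in \eqref{E-stationary} shows that $\bp$ is the law of $B\xi$. Here $\xi\sim\rho$, and $B$ is independent of $\xi$, with density $(\frac d2-1)B^{d/2-2}$ on $(0,1)$. Thus, with independent copies,
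\begin{equation}\label{E-critical}
\bb={\rm Law}\Big(1+\frac{B_1\xi_1+B_2\xi_2}{4}\Big).
\end{equation}
Let $\hat\bb,\hat\rho$ correspond to a second such $\alpha$, and let $\delta$ be the $1$-Wasserstein distance between $\rho$ and $\hat\rho$. Take a $1$-Lipschitz function $\varphi$ on $[1,2]$ with $\int\varphi\,d\hat\rho=0$, and set $\psi(v):=\varphi(v)/v$. Since $|\varphi(v)|\leq\max\{v-1,2-v\}$, we have $|d\psi/dv|\leq2/\min\{v,\frac32\}^2$.

Couple the two versions of \eqref{E-critical}, using the same $B_i$ and optimal couplings of the $\xi_i$. Both variables are at least $1+\Sigma/4$, where $\Sigma:=B_1+B_2\leq2$. Therefore
\[
\int\varphi\,d\rho=\frac{1}{\kappa_0}\int\psi\,d(\bb-\hat\bb)\leq2\,\mathbb{E}\Big[\frac{\Sigma}{2(1+\Sigma/4)^2}\Big]\delta\leq\frac89\,\delta .
\]
Taking the supremum over $\varphi$ gives $\delta=0$. Since $1/\kappa_0=\int v\,d\rho$, the two values of $\alpha$ coincide.

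Finally, $B\to1$ in law as $d\to\infty$. By \eqref{E-critical}, the minimum $v_-$ of the support of any limit point of the critical measures $\bb$ satisfies $v_-=1+v_-/2$. Hence $\bb\to\delta_2$ and $\kappa_0\to\frac12$.
\end{proof}

\subsection{Relaxation of the centers}
Fix $f_0\in\mathcal{M}_+(\R^d)\setminus\{0\}$. From now on, constants may depend on $f_0$ unless stated otherwise. Let $\Pi_t$ solve \eqref{E-lifted} with $\Pi_0=f_0\otimes\delta_0$, and set $\pi_t:=\Pi_t/N(t)$ and $M_k(t):=\int|\mu|^kd\pi_t$.

\begin{lemma}\label{L-centers}
$M_2$ is bounded on $[1,\infty)$ and tends to $0$. If $\lambda(t)\to\blambda_\alpha>0$, then $M_2$ decays exponentially, at a rate depending only on $\alpha$ and $d$.
\end{lemma}

\begin{proof}
~

\step{1}{Lower bound for the mass}
Suppose that $\pi_\tau(|\mu|\leq r)\geq\frac12$. The set $\{|\mu|\leq r\}$ is stable under selection and mating, and $N\leq eN(\tau)$ on $[\tau,\tau+1]$. So during this time interval it receives newborns at a rate at least $c_rN(\tau)$. These have $v\geq1$, and hence $\gamma_a\geq(1+2\alpha a)^{-d/2}e^{-r^2/2}$. With a smaller $c_r=c_r(\alpha,d)>0$, it follows that
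\begin{equation}\label{E-lower}
N(\tau+a)\geq c_r(1+a)^{-d/2}N(\tau),\qquad a\geq0 .
\end{equation}

\step{2}{Tails}
A component whose center is $\mu_a$ after a time $a$ of selection has $\gamma_a\leq e^{-\alpha a|\mu_a|^2/2}$. Also, a newborn with $|\mu|>r$ has a parent with $|\mu|>r$. By \eqref{E-lifted} and Gr\"onwall's lemma,
\[
\Pi_t(|\mu|>r)\leq N(0)\,e^{(2-\alpha r^2/2)t},\qquad r>0 .
\]
By \eqref{E-lower} at $\tau=0$, we have $N(t)\geq c(1+t)^{-d/2}$. Hence each $M_k$ is bounded on $[1,\infty)$. Moreover, there is $t_1\geq1$ such that \eqref{E-lower} holds with $r^2=6/\alpha$ for all $\tau\geq t_1$.

\step{3}{High moments}
Mating does not increase $M_k$, by convexity. Selection during a time $a$ divides the center of a newborn by at least $1+\alpha a$. For any component, $|\mu_a|^k\gamma_a\leq C_ka^{-k/2}$. Writing \eqref{E-lifted} from time $t_1$, we get
\begin{equation}\label{E-moments}
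M_k(t)\leq\frac{C_kN(t_1)}{(t-t_1)^{k/2}N(t)}+\int_0^{t-t_1}\frac{N(t-a)}{N(t)}\,\frac{M_k(t-a)}{(1+\alpha a)^k}\,da .
\end{equation}
Choose $k=k(\alpha,d)\geq d+2$ so that $\max\{1,c_r^{-1}\}\int_0^\infty(1+a)^{d/2}(1+\alpha a)^{-k}da\leq\frac12$. By \eqref{E-lower} and \eqref{E-moments}, $\limsup M_k\leq\frac12\limsup M_k$, so $M_k\to0$.

If $\lambda(t)\to\blambda_\alpha>0$, increase $t_1$ so that $\lambda(t)\geq\blambda_\alpha/2$ for $t\geq t_1$. Then \eqref{E-moments} shows that $u(t):=e^{\blambda_\alpha t/2}M_k(t)$ satisfies $u(t)\leq C+\frac12\sup_{[t_1,t]}u$ for $t\geq t_1+1$. So $u$ is bounded. In both cases we conclude by $M_2\leq M_k^{2/k}$.
\end{proof}

\subsection{Global convergence result}

\begin{proof}[Proof of Theorem \ref{T-main}]
The statements on $\alpha_c$ and on the form of $\bF_\alpha$ follow from Lemma \ref{L-stationary} and Proposition \ref{P-threshold}. It remains to prove the convergence.

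\step{1}{Convergence of the newborns and of the growth rate}
For $p\in\cP$, set
\[
E(p):=\big\|\cG[\cQ[p]]-\cB[\bF_\alpha]\big\|+\Big|\int v\,d(p-\bp_\alpha)\Big| .
\]
This function is Lipschitz in total variation. The Fourier transform of $\cG[\cQ[p]]$ at $\xi$ is $e^{-4s}\phi(s)^2$, with $s=|\xi|^2/8$. By \eqref{E-pointwise}, the densities $\cG[\cQ[p]]$ and $\cB[\bF_\alpha]$ differ by at most $C\dist(p,\bp_\alpha)^{1/2}$ uniformly. Both are bounded by $Ce^{-|x|^2/4}$. Hence $E(p)\leq C\dist(p,\bp_\alpha)^{1/4}$.

Let $p_t$ be the $v$-marginal of $\pi_t$. Note that
\[
\gamma_a=(1+\alpha av)^{-d/2}\exp\Big(-\frac\alpha2\int_0^a|\mu_u|^2\,du\Big).
\]
So the $v$-marginal of $\Pi_t$ solves the variance equation with an additional loss term, of norm $\frac\alpha2M_2N$. Gr\"onwall's lemma gives
\[
\|p_t-\cT_Tp_{t-T}\|\leq Ce^{LT}\sup_{[t-T,t]}M_2,\qquad0\leq T\leq t-1,
\]
with $L=L(\alpha,d)$. We also have $\lambda(t)=1-\kappa\int v\,dp_t-\frac\alpha2M_2(t)$, and $\|G_{\mu,v}-G_{0,v}\|\leq|\mu|$ for $v\geq1$. Therefore $R(t):=\|\cB[g_t]-\cB[\bF_\alpha]\|+|\lambda(t)-\blambda_\alpha|$ satisfies
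\[
R(t)\leq CM_2(t)^{1/2}+Ce^{LT}\sup_{[t-T,t]}M_2+C\sup_{p\in\cP}\dist(\cT_Tp,\bp_\alpha)^{1/4}.
\]
Let $t\to\infty$ and then $T\to\infty$. Lemma \ref{L-centers} and Theorem \ref{T-variance} give $R(t)\to0$. If $\blambda_\alpha>0$, both results now provide exponential rates. Taking for $T$ a small multiple of $t$ then yields $R(t)\leq Ce^{-\varepsilon t}$, with $\varepsilon=\varepsilon(\alpha,d)$.

\step{2}{Convergence of the profiles}
For $t\geq1$, in the sense of Duhamel's formula,
\[
\partial_t(g-\bF_\alpha)=-(\blambda_\alpha+m)(g-\bF_\alpha)+\cB[g]-\cB[\bF_\alpha]-(\lambda(t)-\blambda_\alpha)\,g .
\]
Let $r\geq0$ and $\vartheta:=\blambda_\alpha+\alpha r^2/2$. Then
\[
|g_t-\bF_\alpha|\big(\{|x|\geq r\}\big)\leq2e^{-\vartheta(t-1)}+\int_1^te^{-\vartheta(t-\tau)}R(\tau)\,d\tau .
\]
If $\blambda_\alpha>0$, the choice $r=0$ proves (i). In general, the right-hand side tends to $0$ for each $r>0$. Since $g_t$ and $\bF_\alpha$ are probability measures, this implies weak convergence, and also convergence in total variation when $\bc_\alpha=0$. This proves (ii). The second moments converge because $\lambda(t)\to\blambda_\alpha$, which gives the Wasserstein convergence.

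\step{3}{The mass in the condensed regime}
Let $\alpha>\alpha_c$. Duhamel's formula gives
\[
N(t)=\int_{\R^d}e^{-tm}df_0+\int_0^tN(t-a)\,k_t(a)\,da,\qquad k_t(a):=\int_{\R^d}e^{-am}\cB[g_{t-a}]\,dx .
\]
The first term tends to $f_0(\{0\})$. Since $k_t(a)\leq C(1+a)^{-d/2}$, Step 1 and dominated convergence give $\int_0^tk_t(a)\,da\to1-\bc_\alpha<1$. Hence $N$ is bounded. Passing to the limit, we find $\limsup N\leq f_0(\{0\})+(1-\bc_\alpha)\limsup N$, and the reverse inequality for $\liminf N$. This proves (iii).
\end{proof}

\section{Conclusions and perspectives}\label{S-conclusions}

Under quadratic selection, the infinitesimal model forgets its initial profile whether or not generations overlap. The overlap does change the outcome. With three or more traits, a population with no individuals exactly at the optimum grows exponentially if $\alpha<\alpha_c$ and dies out if $\alpha>\alpha_c$, although the optimal trait has zero mortality.

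Our proof uses the isotropy of $m$, which makes the variance a scalar. Anisotropic quadratic forms still preserve mixtures of Gaussians, but we do not know how to extend the estimates of Section \ref{S-dissipation} to them. Non-quadratic selection is outside the scope of the method. We have also not identified the optimal rate in case (i), nor any rate of convergence for general data in cases (ii) and (iii).

\end{document}
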